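\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Kbar}{\overline{K}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ind}{ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\title[Runs of reducible specializations]{Runs of reducible specializations: sharp bounds in Hilbert's irreducibility theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{MSC 12E25 (primary), 11G30, 14H30 (secondary)}

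\begin{document}

\begin{abstract}
Let $K$ be a number field and let $F \in K[t,X]$ be irreducible of degree $n$ in $X$. We determine how many of the specializations $F(a+c,X)$, with $c$ running over a fixed finite set, can be simultaneously reducible for infinitely many $a$. For runs of consecutive integers, D\`ebes and Walkowiak obtained a bound that is polynomial in $n$. We show that for any set of shifts the number is at most $3\Omega(n)$, and at most $2\Omega(n)$ if the $a$ are $S$-integers, where $\Omega(n) \leq \log_2 n$ counts the prime factors of $n$ with multiplicity. Both bounds are attained by runs whenever $n$ is a power of $2$. We also give sharp bounds for specializations in fields of bounded degree. The main step is a bound, independent of the degree of a cover $\psi$ of the line, for the number of translates of $\psi$ whose fiber product with a given cover is reducible.
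\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field and $F \in K[t,X]$ an irreducible polynomial of degree $n \geq 1$ in $X$. Hilbert's irreducibility theorem concerns the set
$$
\Red(F) = \{a \in K : \text{$F(a,X)$ is reducible over $K$}\},
$$
and asserts that its complement is infinite. Much effort has gone into saying how sparse $\Red(F)$ really is. One may count its elements: when $K = \Q$, it contains $O(B^{1/2})$ integers of absolute value at most $B$ \cite[Section 9.7]{serre}. One may also ask how tightly its elements can cluster, and in particular how many consecutive integers it can contain. A single run may be arbitrarily long even when $n = 2$, as the polynomials $X^2 - 1 - t(t-1) \cdots (t-2N)$ show. The problem is therefore to bound the length of a run that occurs infinitely often. D\`ebes and Walkowiak \cite[Proposition 5.5]{dw} obtain a bound that is polynomial in $n$, and to our knowledge this has remained the best result for general $F$. The problem was recently taken up by K\"onig \cite[Section 1]{konig}, who shows that when $F = f(X) - t$ with $f \in \Q[X]$, only finitely many triples of consecutive integers lie in $\Red(F)$. His proof rests on the solution of the Hilbert--Siegel problem for polynomials over $\Q$ \cite{bkn, konig}, and so depends both on the shape of $F$ and on the ground field.

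Our goal is to solve the problem for all $F$ and all $K$. We allow an arbitrary finite pattern $J \subset K$ in place of a run, and we treat rational as well as integral specializations. The answer involves the following invariant.

\begin{definition} \label{lengthdef}
Let $k$ be an algebraically closed field of characteristic zero, and let $L$ be a finite extension of $k(t)$. The \textbf{length} $\ell(L)$ is the largest $r \geq 0$ for which there are Galois extensions $H_1 \subseteq \cdots \subseteq H_r$ of $k(t)$ with
$$
k(t) \subsetneq L \cap H_1 \subsetneq \cdots \subsetneq L \cap H_r.
$$
For $F$ as above we put $\ell(F) = \ell(L)$, where $L$ is obtained by adjoining a root of $F$ to $\Kbar(t)$.
\end{definition}

The absolutely irreducible factors of $F$ are conjugate over $K$, so the choice of root is immaterial. Because $[L : \Kbar(t)]$ divides $n$, we always have
\begin{equation} \label{lengthbound}
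\ell(F) \leq \Omega(n) \leq \log_2 n,
\end{equation}
where $\Omega(n)$ is the number of prime factors of $n$, counted with multiplicity. If $L/k(t)$ has no proper intermediate fields, then $\ell(L) \leq 1$. If $L/k(t)$ is Galois, then $\ell(L)$ is the length of a chief series of its Galois group. Throughout, $S$ denotes a finite set of places of $K$ containing the archimedean ones.

\begin{theorem} \label{main}
Let $F \in K[t,X]$ be irreducible of positive degree in $X$, and let $J \subset K$ be finite.
\begin{enumerate}
\item[(a)] If $a + J \subseteq \Red(F)$ for infinitely many $a \in K$, then $\#J \leq 3\ell(F)$.
\item[(b)] If $a + J \subseteq \Red(F)$ for infinitely many $S$-integers $a \in K$, then $\#J \leq 2\ell(F)$.
\end{enumerate}
For every positive value of $\ell(F)$, both bounds are attained with $K = \Q$ and $J$ a set of consecutive integers, and in (b) with $a \in \Z$.
\end{theorem}

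Neither bound depends on the degree of $F$ in $t$, on its coefficients, or on $K$. To phrase the result in terms of $n$ alone, let $\rho_\Q(n)$ (resp. $\rho_\Z(n)$) be the largest $m$ for which some irreducible $F \in \Q[t,X]$ with $1 \leq \deg_X F \leq n$ satisfies $\{a, a+1, \ldots, a+m-1\} \subseteq \Red(F)$ for infinitely many $a \in \Q$ (resp. $a \in \Z$).

\begin{corollary} \label{runcor}
For all $n \geq 2$ we have
$$
\rho_\Q(n) = 3 \lfloor \log_2 n \rfloor \qquad \text{and} \qquad 2 \lfloor \log_2 n \rfloor - 2 \leq \rho_\Z(n) \leq 2 \lfloor \log_2 n \rfloor.
$$
\end{corollary}

The constants $3$ and $2$ are the first values of a formula for specializations in varying fields of bounded degree. (For the behavior of a single specialization in such fields, see the work of Kadets and Neftin \cite{kn}.)

\begin{theorem} \label{boundeddegree}
Let $F$ and $J$ be as in Theorem \ref{main}, and fix $e \geq 1$. Suppose that for infinitely many $a \in \Kbar$ there is a field $K_a \supseteq K(a)$ with $[K_a : K] \leq e$, over which $F$ is irreducible but $F(a+c,X)$ is reducible for every $c \in J$. Then
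\begin{equation} \label{ratbound}
\#J \leq \left( \lceil \log_2 e \rceil + 3 \right) \ell(F).
\end{equation}
If infinitely many such $a$ are integral over the ring of $S$-integers of $K$, then
\begin{equation} \label{intbound}
\#J \leq \left( \lceil \log_2 e \rceil + 2 \right) \ell(F).
\end{equation}
When $e$ is a power of $2$, both bounds are attained for every positive value of $\ell(F)$.
\end{theorem}

The proofs have an arithmetic part and a geometric part. The arithmetic part follows a standard route \cite[Chapter 9]{serre}. Simultaneously reducible specializations give points on a curve over whose function field every $F(t+c,X)$ factors, and theorems of Frey and Levin, which extend those of Faltings and Siegel, show that this curve has small gonality. Recall that the \textit{gonality} of a function field $M$ over $k$ is the least value of $[M : k(u)]$ for $u \in M \setminus k$. The geometric part is the following theorem.

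\begin{theorem} \label{geometric}
Let $k$ be an algebraically closed field of characteristic zero, let $F \in k[t,X]$ be irreducible of positive degree in $X$, and let $L$ be generated over $k(t)$ by a root of $F$. Let $M$ be a finite extension of $k(t)$ of gonality at most $\gamma$. Then
$$
\#\{c \in k : \text{$F(t+c,X)$ is reducible over $M$}\} \leq \left( \lceil \log_2 \gamma \rceil + 2 \right) \ell(L).
$$
\end{theorem}

The point of Theorem \ref{geometric} is that $[M : k(t)]$ does not appear. Each $c$ being counted gives a reducible fiber product of covers of the line, and a description of all such products is a difficult matter even for a pair of polynomials \cite{bkn}. We have no need of such a description. A lemma of Fried \cite{fried} attaches to each $c$ a Galois extension $E_c$ of $k(t)$, and a chain of composita of these fields can increase at most $\ell(L)$ times. We must therefore order the shifts so that the compositum of the $E_c$ increases often.

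Comparing branch points is a familiar way to separate a cover from its translates (see for instance \cite{kurlberg}), and we first order the shifts by the largest branch point of $E_c$. This does not suffice, since many of the $E_c$ may share their largest branch point $\beta$. However, those that do come from different layers of $M$. The bound on the gonality forces inertia over $\beta$ to be sparse in nearly all deep layers, so that many inertia generators are needed to generate their monodromy. On the other hand, a theorem of Whiston \cite{whiston} shows that few are needed for all the shallow layers together. Whiston's theorem relies on the classification of finite simple groups, and hence so do our results.

Our bound depends on $M$ only through its gonality, and it is natural to ask whether the same can be arranged for $L$. Our method does not answer the first case of this question.

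\begin{problem}
Can the bound in Theorem \ref{main}(a) be replaced by an absolute constant when the curve $F(t,X) = 0$ is geometrically irreducible of genus zero?
\end{problem}

The proof of Theorem \ref{geometric} also applies to multiplicative patterns, such as geometric progressions. Here a hypothesis is required, as one sees by taking $F = X^2 - t$ and $J$ a set of squares. The same obstruction governs the reducible specializations at $S$-units \cite{ss}.

\begin{theorem} \label{multiplicative}
Let $F$ be as in Theorem \ref{main}, let $L$ be generated over $\Kbar(t)$ by a root of $F$, and assume that $t$ is not a $p$th power in $L$ for any prime $p$. Let $J \subset K^*$ be a finite set in which no two distinct elements have a root of unity as their ratio. Then the upper bounds of Theorems \ref{main} and \ref{boundeddegree} hold with $ac$ in place of $a + c$.
\end{theorem}

We end this introduction with three further consequences. The first says that the bound for runs holds equally for intervals of any fixed length.

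\begin{corollary} \label{intervalcor}
Let $F \in \Q[t,X]$ be irreducible of degree $n \geq 1$ in $X$, and fix $N \geq 1$. All but finitely many sets of $N$ consecutive integers contain at most $2\ell(F)$ elements of $\Red(F)$. In particular, they contain at most two if $n$ is prime.
\end{corollary}

The second concerns specializations that preserve the whole Galois group.

\begin{corollary} \label{galoiscor}
Let $P \in K[t,X]$ be separable as a polynomial in $X$, and let $r$ be the length of a chief series of its Galois group over $\Kbar(t)$. Let $J \subset K$ be finite with $\#J > 3r$ (resp. $\#J > 2r$). Then for all but finitely many $a \in K$ (resp. $S$-integers $a \in K$) there is $c \in J$ with
$$
\Gal(P(a+c,X)/K) \cong \Gal(P/K(t)).
$$
\end{corollary}

For example, if $P \in \Q[t,X]$ has geometric Galois group $S_m$ with $m \geq 5$, then any five consecutive integers that are sufficiently large include one at which the Galois group is $S_m$.

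The third is a statement about curves with separated variables. A pencil of plane curves of degree $d$ whose general member is irreducible has fewer than $d^2$ reducible members \cite{lorenzini}. For separated variables we obtain a logarithmic bound.

\begin{corollary} \label{pencilcor}
Let $f, g \in \C(x)$ be non-constant. The curve $f(x) - g(y) = c$ is reducible for at most $2\min\{\Omega(\deg f), \Omega(\deg g)\}$ values of $c \in \C$.
\end{corollary}

Sections \ref{layers}--\ref{geomproof} contain the geometric part of the argument. In Section \ref{layers} we divide an extension of $k(t)$ into layers according to its branch points, and in Section \ref{ramification} we give the two estimates that allow us to compare different layers. We prove Theorem \ref{geometric} and its multiplicative analogue in Section \ref{geomproof}. Section \ref{arithproof} contains the arithmetic part, which completes the proofs of all our upper bounds. The corollaries are proved in Section \ref{remaining}, and the examples showing sharpness are given in Section \ref{examples}.

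\section{Leading branch points and the layers of an extension} \label{layers}

In Sections \ref{layers}--\ref{geomproof}, $k$ is an algebraically closed field of characteristic zero. An \textit{extension} means a finite extension of $k(t)$ inside a fixed algebraic closure, and a \textit{subextension} of $Y$ means a field between $k(t)$ and $Y$.

We treat the additive and multiplicative cases together. Let $A$ be either the additive group $k$ or the multiplicative group $k^*$, regarded as a subset of $\PP^1(k)$, and write $\oplus$ for its group law. The quotient $\Lambda$ of $A$ by its torsion subgroup is a torsion-free abelian group, and so admits a translation-invariant total order. We fix such an order and write $\Lambda$ additively. Let $\nu : A \to \Lambda$ be the quotient map, and put $\nu(x) = -\infty$ for $x \in \PP^1(k) \setminus A$. When $A = k$, the restriction of $\nu$ to $A$ is the identity.

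For $c \in A$, let $\tau_c$ be the $k$-automorphism of $k(t)$ that sends $t \oplus c$ to $t$. Extend it in any way to the algebraic closure, and put $Y^c = \tau_c(Y)$ for each extension $Y$. The branch points of $Y^c$ are the points $x \oplus c$, where $x$ is a branch point of $Y$. Moreover, for $F \in k[t,X]$,
\begin{equation} \label{shift}
\text{$F(t \oplus c, X)$ is reducible over $Y$ if and only if $F(t,X)$ is reducible over $Y^c$.}
\end{equation}

\begin{definition}
The \textbf{leading branch point} $\beta(Y)$ of an extension $Y$ is the largest value of $\nu(x)$ as $x$ varies over the branch points of $Y/k(t)$. We put $\beta(k(t)) = -\infty$.
\end{definition}

A point that is unramified in each of several extensions is unramified in their compositum. Hence an extension has the same leading branch point as its Galois closure, and
\begin{equation} \label{betarules}
\beta(Y_1Y_2) = \max\{\beta(Y_1), \beta(Y_2)\}, \qquad \beta(Y^c) = \beta(Y) + \nu(c).
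\end{equation}
When $A = k$, the only extension with $\beta(Y) = -\infty$ is $k(t)$. When $A = k^*$, the only such extensions are the fields $k(t^{1/m})$ with $m \geq 1$.

Now fix an extension $M$. Let $b_1 < \cdots < b_m$ be the elements of $\Lambda$ that occur as leading branch points of subextensions of $M$, and put $b_0 = -\infty$. By \eqref{betarules}, for each $l$ there is a largest subextension $M_l$ of $M$ with $\beta(M_l) \leq b_l$. Then $\beta(M_l) = b_l$, and
$$
M_0 \subsetneq M_1 \subsetneq \cdots \subsetneq M_m = M.
$$
For $1 \leq l \leq m$ we call $M_l/M_{l-1}$ the $l$th \textit{layer} of $M$. By construction,
\begin{equation} \label{layerprop}
\text{a subextension $Y$ of $M$ lies in $M_{l-1}$ if and only if $\beta(Y) < b_l$.}
\end{equation}
We write $D_l = [M_l : k(t)]$, and note that $D_l \geq 2D_{l-1}$.

Reducibility enters through the following lemma of Fried \cite[Proposition 2]{fried}, whose short proof we include.

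\begin{lemma} \label{friedlemma}
Let $L$ and $Y$ be extensions that are not linearly disjoint over $k(t)$. Then there is an extension $E \neq k(t)$ that is the Galois closure both of a subextension of $L$ and of a subextension of $Y$.
\end{lemma}

\begin{proof}
Among pairs of subextensions $L' \subseteq L$ and $Y' \subseteq Y$ that are not linearly disjoint, choose one for which the sum of the degrees is minimal. Neither field is $k(t)$. Let $E$ be the Galois closure of $L'$. The minimal polynomial of a generator of $L'$ splits in $E$, and has a proper monic factor over $Y'$. The coefficients of this factor lie in $Y' \cap E$, and so $L'$ and $Y' \cap E$ are not linearly disjoint. By minimality, $Y' \subseteq E$. In the same way $L'$ lies in the Galois closure of $Y'$, and hence the two Galois closures coincide.
\end{proof}

The length of $L$ is used only in the next lemma.

\begin{lemma} \label{chainlemma}
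Let $E_1, \ldots, E_q$ be Galois closures of subextensions of $L$, none equal to $k(t)$, and put $H_i = E_1 \cdots E_i$. Then there are at most $\ell(L)$ distinct fields among $H_1, \ldots, H_q$.
\end{lemma}

\begin{proof}
For $j \leq i$, the field $E_j$ is the Galois closure of a subextension of $L \cap H_i$. Hence $H_i$ is the Galois closure of $L \cap H_i$. It follows that $L \cap H_1 \neq k(t)$, and that $H_i \subsetneq H_{i+1}$ implies $L \cap H_i \subsetneq L \cap H_{i+1}$. Now apply Definition \ref{lengthdef}.
\end{proof}

\section{Ramification and generation in a layer} \label{ramification}

Assume from now on that $M$ has gonality at most $\gamma$, and fix $u \in M \setminus k$ with $[M : k(u)] \leq \gamma$. Put
$$
\gamma_l = [M_l(u) : k(u)] \qquad (0 \leq l \leq m).
$$
Each $\gamma_l$ divides the next, and $\gamma_m \leq \gamma$.

\begin{definition}
The $l$th layer of $M$ is \textbf{light} if $M_l(u) = M_{l-1}(u)$, and \textbf{heavy} otherwise.
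\end{definition}

There are few heavy layers, since each satisfies $\gamma_l \geq 2\gamma_{l-1}$. In a light layer there is little ramification, no matter how large $D_{l-1}$ may be.

\begin{proposition} \label{lightprop}
Suppose that the $l$th layer is light, let $M_{l-1} \subsetneq Y \subseteq M_l$, and put $d = [Y : M_{l-1}]$. Then the ramification divisor of $Y/M_{l-1}$ has degree at most $2\gamma_l(d-1)$.
\end{proposition}

\begin{proof}
We have $M_{l-1}(u) = Y(u) = M_l(u)$. Let $P \in Y[z]$ be the minimal polynomial of $u$ over $Y$. If $Y_1$ is the field generated over $M_{l-1}$ by the coefficients of $P$, then $[Y(u) : Y_1] = [Y_1(u) : Y_1] \leq \deg P = [Y(u) : Y]$, and so $Y_1 = Y$.

There are only finitely many fields between $M_{l-1}$ and $Y$. If one of them contains $P(z_0)$ for infinitely many $z_0 \in k$, then by interpolation it contains the coefficients of $P$, and thus equals $Y$. We may therefore choose $z_0 \in k$ such that $v = P(z_0)$ generates $Y$ over $M_{l-1}$. In particular $v \not\in k$. Now $v$ is the norm of $z_0 - u$ from $Y(u)$ to $Y$, and the pole divisor of $u$ in $Y(u)$ has degree $\gamma_l$. Hence the pole divisor of $v$ in $Y$ has degree at most $\gamma_l$, that is, $[Y : k(v)] \leq \gamma_l$.

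Because $Y$ is the compositum of $M_{l-1}$ and $k(v)$, Castelnuovo's inequality \cite[Theorem 3.11.3]{stichtenoth} bounds its genus:
$$
g(Y) \leq d \, g(M_{l-1}) + (d-1)(\gamma_l - 1).
$$
By the Riemann--Hurwitz formula, the degree of the ramification divisor is
$$
2g(Y) - 2 - d\left(2g(M_{l-1}) - 2\right) \leq 2(d-1)(\gamma_l - 1) + 2(d-1) = 2\gamma_l(d-1). \qedhere
$$
\end{proof}

We next turn to permutation groups. If a group $N$ acts on a finite set $T$, write
$$
\ind(N, T) = \#T - \#\{\text{orbits of $N$ on $T$}\},
$$
and for $\sigma \in N$ put $\ind(\sigma, T) = \ind(\langle \sigma \rangle, T)$. The permutation induced by $\sigma$ is a product of $\ind(\sigma,T)$ transpositions, and adjoining a transposition to a permutation group lowers the number of orbits by at most one. Therefore
\begin{equation} \label{subadditive}
\ind(\langle \sigma_1, \ldots, \sigma_q \rangle, T) \leq \ind(\sigma_1, T) + \cdots + \ind(\sigma_q, T).
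\end{equation}
This bounds from below the size of a generating set whose elements have small index. We also need an upper bound. Call a subset of a group \textit{independent} if none of its elements lies in the subgroup generated by the others.

\begin{theorem}[Whiston \cite{whiston}; see also \cite{cc}] \label{whistonthm}
Every independent subset of the symmetric group $S_q$ has at most $q - 1$ elements.
\end{theorem}

A standard argument extends this to a bound that takes the orbits into account.

\begin{corollary} \label{whistoncor}
Let $N$ be a finite group acting on a finite set $T$, and let $C$ generate $N$. Then $C$ has a subset with at most $\ind(N,T)$ elements whose image in $\Sym(T)$ generates the image of $N$.
\end{corollary}

\begin{proof}
For a finite group $G$, let $\mu(G)$ be the largest size of an independent subset. We claim that $\mu(G_1 \times G_2) \leq \mu(G_1) + \mu(G_2)$. Let $I \subseteq G_1 \times G_2$ be independent, and let $I_1$ be a minimal subset of $I$ whose projection to $G_1$ generates the same group as the projection of $I$. Then $\#I_1 \leq \mu(G_1)$. For each $x \in I \setminus I_1$ choose $w_x \in \langle I_1 \rangle$ with $xw_x \in \{1\} \times G_2$. If $xw_x$ lay in the group generated by the $yw_y$ with $y \neq x$, then $x$ would lie in $\langle I \setminus \{x\} \rangle$. Thus the $xw_x$ are distinct and independent, which gives $\#(I \setminus I_1) \leq \mu(G_2)$ and proves the claim.

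Let $T_1, \ldots, T_h$ be the orbits of $N$. A minimal subset of $C$ whose image generates the image of $N$ maps injectively onto an independent subset of $\prod_i \Sym(T_i)$. By the claim and Theorem \ref{whistonthm}, it has at most $\sum_i (\#T_i - 1) = \ind(N,T)$ elements.
\end{proof}

\section{Proof of Theorem \ref{geometric}} \label{geomproof}

We prove the following statement, which covers both choices of $A$. When $A = k$, its hypothesis on $L$ and the injectivity of $\nu$ are automatic, and so it contains Theorem \ref{geometric}.

\begin{theorem} \label{general}
Let $F \in k[t,X]$ be irreducible of positive degree in $X$, and let $L$ be generated over $k(t)$ by a root of $F$. Assume that $\beta(Y) \neq -\infty$ for every subextension $Y \neq k(t)$ of $L$. Let $M$ be an extension of gonality at most $\gamma$, and let $J \subset A$ be a finite set on which $\nu$ is injective. If $F(t \oplus c, X)$ is reducible over $M$ for every $c \in J$, then
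$$
\#J \leq \left( \lceil \log_2 \gamma \rceil + 2 \right) \ell(L).
$$
\end{theorem}

We begin by ordering $J$. Let $c \in J$. By \eqref{shift}, the fields $L$ and $M^c$ are not linearly disjoint. Lemma \ref{friedlemma} then gives a subextension $Y_c$ of $M$ such that the Galois closure $E_c$ of $(Y_c)^c$ differs from $k(t)$ and is also the Galois closure of a subextension of $L$. Put $\beta_c = \beta(E_c)$. Our hypothesis on $L$ gives $\beta_c \neq -\infty$. Hence $\beta(Y_c) = b_{l(c)}$ for a unique $l(c) \in \{1, \ldots, m\}$, and
\begin{equation} \label{ycprops}
Y_c \subseteq M_{l(c)}, \qquad Y_c \not\subseteq M_{l(c)-1}, \qquad \beta_c = b_{l(c)} + \nu(c).
\end{equation}
Because $\nu$ is injective on $J$, the pair $(\beta_c, l(c))$ determines $c$. We order $J$ lexicographically by this pair, writing $c' \preceq c$ if either $\beta_{c'} < \beta_c$, or $\beta_{c'} = \beta_c$ and $l(c') \leq l(c)$. Let
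$$
H_c = \prod_{c' \preceq c} E_{c'}
$$
be the compositum of the $E_{c'}$ with $c' \preceq c$. From \eqref{betarules} we have $\beta(H_c) = \beta_c$.

The key step shows that a light layer can fail to enlarge this compositum only if it is not much deeper than the layers already used.

\begin{proposition} \label{key}
Let $c_0 \prec c$ be elements of $J$ with $H_{c_0} = H_c$, and put $s = l(c_0)$ and $l = l(c)$. Then $s < l$. If moreover the $l$th layer of $M$ is light, then
$$
D_{l-1} \leq 2\gamma_l(D_s - 1).
$$
\end{proposition}

\begin{proof}
From $H_{c_0} = H_c$ we get $\beta_{c_0} = \beta_c$, and thus $s < l$. Denote the common value by $\beta$, and assume that the $l$th layer is light.

Let $\Sigma$ be the Galois closure of the compositum of the fields $(M_{l(c')})^{c'}$, where $c'$ runs over the elements of $J$ with $\beta_{c'} \leq \beta$. It contains $E_{c'}$ for each such $c'$, and $\beta(\Sigma) = \beta$ by \eqref{betarules} and \eqref{ycprops}. Consider the places of $\Sigma$ lying over points $x$ with $\nu(x) = \beta$. Their inertia groups in $\Gal(\Sigma/k(t))$ are cyclic. Let $C$ be the set of all generators of these groups, and let $N$ be the normal subgroup generated by $C$. The fixed field $\Sigma^N$ is the largest subextension of $\Sigma$ that is unramified at all these points $x$. Since $\beta(\Sigma) = \beta$,
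\begin{equation} \label{fixedfield}
\text{a subextension $Y$ of $\Sigma$ lies in $\Sigma^N$ if and only if $\beta(Y) < \beta$.}
\end{equation}

For a subextension $Y$ of $\Sigma$, let $T(Y)$ be the set of $k(t)$-embeddings of $Y$ into $\Sigma$. Because $N$ is normal, it has $[Y \cap \Sigma^N : k(t)]$ orbits on $T(Y)$. Suppose that $\beta_{c'} = \beta$ and $M_{l(c')-1} \subseteq Y \subseteq M_{l(c')}$. Then \eqref{layerprop}, \eqref{ycprops} and \eqref{fixedfield} give $Y^{c'} \cap \Sigma^N = (M_{l(c')-1})^{c'}$, whence
\begin{equation} \label{indexformula}
\ind(N, T(Y^{c'})) = [Y : k(t)] - D_{l(c')-1}.
\end{equation}

We first show that few elements of $C$ account for the action of $N$ on $H_{c_0}$. Let $T$ be the disjoint union of the sets $T((M_{l(c')})^{c'})$ over all $c' \preceq c_0$ with $\beta_{c'} = \beta$. The corresponding indices $l(c')$ are distinct and at most $s$, so \eqref{indexformula} yields
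$$
\ind(N,T) \leq \sum_{j=1}^{s} (D_j - D_{j-1}) \leq D_s - 1.
$$
Let $N_0$ be the kernel of the action of $N$ on $T$. By Corollary \ref{whistoncor} there are $\sigma_1, \ldots, \sigma_q \in C$ with
\begin{equation} \label{generators}
N = \langle \sigma_1, \ldots, \sigma_q \rangle N_0 \qquad \text{and} \qquad q \leq D_s - 1.
\end{equation}
Let $c' \preceq c_0$. If $\beta_{c'} < \beta$, then $N$ fixes $E_{c'}$ pointwise by \eqref{fixedfield}. If $\beta_{c'} = \beta$, then $N_0$ fixes every conjugate of $(M_{l(c')})^{c'}$ pointwise, and hence also $E_{c'}$. Therefore $N_0$ fixes $H_{c_0}$ pointwise. Since $E_c \subseteq H_c = H_{c_0}$, it fixes $E_c$ pointwise as well.

We now show that $q$ must be large. Put $Y = Y_cM_{l-1}$ and $d = [Y : M_{l-1}]$, so that $Y \subseteq M_l$ and $d \geq 2$ by \eqref{ycprops}, and let $T' = T(Y^c)$. Every conjugate of $Y^c$ lies in $E_c\Sigma^N$, and so $N_0$ acts trivially on $T'$. By \eqref{generators}, the groups $N$ and $\langle \sigma_1, \ldots, \sigma_q \rangle$ thus have the same orbits on $T'$. Each $\sigma_j$ generates an inertia group over some point $x$ with $\nu(x) = \beta$, and its cycle lengths on $T'$ are the ramification indices $e_P$ of the places $P$ of $Y^c$ over $x$. The point $x$ is unramified in $(M_{l-1})^c$, so $e_P$ is also the ramification index of $P$ over $(M_{l-1})^c$. Applying Proposition \ref{lightprop} to $Y/M_{l-1}$, which $\tau_c$ carries onto $Y^c/(M_{l-1})^c$, we obtain
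$$
\ind(\sigma_j, T') = \sum_{P \mid x} (e_P - 1) \leq 2\gamma_l(d-1).
$$
Together with \eqref{indexformula} and \eqref{subadditive}, this gives
$$
(d-1)D_{l-1} = \ind(N, T') \leq q \cdot 2\gamma_l(d-1).
$$
Dividing by $d - 1$ and using \eqref{generators} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By Lemma \ref{chainlemma}, the map $c \mapsto H_c$ takes at most $\ell(L)$ values on $J$. It thus suffices to show that each value is taken at most $\lceil \log_2 \gamma \rceil + 2$ times.

Suppose that $c_0 \prec c_1 \prec \cdots \prec c_r$ give the same value, and put $l_j = l(c_j)$. By Proposition \ref{key} we have $l_0 < l_1 < \cdots < l_r$. Let $i$ be the largest index in $\{1, \ldots, r\}$ for which the $l_i$th layer is light, and put $i = 0$ if there is no such index. We claim that
\begin{equation} \label{lightcount}
2^i < 4\gamma_{l_i}.
\end{equation}
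This is clear if $i = 0$. If $i \geq 1$, then $l_i - 1 \geq l_0 + i - 1$, and Proposition \ref{key} gives
$$
2^{i-1}D_{l_0} \leq D_{l_i - 1} \leq 2\gamma_{l_i}(D_{l_0} - 1) < 2\gamma_{l_i}D_{l_0},
$$
which proves \eqref{lightcount}. The layers with indices $l_{i+1}, \ldots, l_r$ are heavy, and so
$$
2^{r-i}\gamma_{l_i} \leq \gamma_{l_r} \leq \gamma.
$$
Combining this with \eqref{lightcount} yields $2^r < 4\gamma$. Because $r$ is an integer, $r + 1 \leq \lceil \log_2 \gamma \rceil + 2$.
\end{proof}

\section{Proof of the upper bounds in Theorems \ref{main}, \ref{boundeddegree} and \ref{multiplicative}} \label{arithproof}

We need two finiteness theorems. Part (a) below was deduced by Frey from a theorem of Faltings \cite{faltings}, and part (b) is contained in the main theorem of Levin \cite{levin}. For $e = 1$ they follow from the Mordell conjecture and from Siegel's theorem, respectively.

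\begin{theorem}[Frey \cite{frey}, Levin \cite{levin}] \label{finiteness}
Let $Z$ be a smooth projective geometrically irreducible curve over a number field $K_1$, let $\gamma$ be the gonality of its function field over $\overline{K}_1$, and fix $e \geq 1$.
\begin{enumerate}
\item[(a)] If $Z$ has infinitely many points of degree at most $e$ over $K_1$, then $\gamma \leq 2e$.
\item[(b)] Let $Z^\circ$ be an affine open subset of $Z$, embedded over $K_1$ as a closed subvariety of affine space, and let $S_1$ be a finite set of places of $K_1$. If $Z^\circ$ has infinitely many points of degree at most $e$ over $K_1$ whose coordinates are integral over the ring of $S_1$-integers, then $\gamma \leq e$.
\end{enumerate}
\end{theorem}

We continue to write $\oplus$ for either addition or multiplication. In the latter case $J$ is understood to lie in $K^*$.

\begin{proposition} \label{curveprop}
Let $F \in K[t,X]$ be irreducible of positive degree in $X$, let $F_0 \in \Kbar[t,X]$ be an irreducible factor of $F$, and let $J \subset K$ be finite. Suppose that for infinitely many $a \in \Kbar$ there is a field $K_a \supseteq K(a)$ with $[K_a : K] \leq e$, over which $F$ is irreducible but $F(a \oplus c, X)$ is reducible for every $c \in J$. Then there is a finite extension $M$ of $\Kbar(t)$, of gonality at most $2e$, over which $F_0(t \oplus c, X)$ is reducible for every $c \in J$. If the numbers $a$ are integral over the ring of $S$-integers, then $M$ may be taken to have gonality at most $e$.
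\end{proposition}

\begin{proof}
Inside an algebraic closure of $\Kbar(t)$, let $\Sigma$ be the splitting field over $K(t)$ of $\prod_{c \in J} F(t \oplus c, X)$. Put
$$
K_0 = \Sigma \cap \Kbar, \qquad \Gamma = \Gal(\Sigma/K(t)), \qquad G = \Gal(\Sigma/K_0(t)),
$$
and identify $G$ with $\Gal(\Kbar\Sigma/\Kbar(t))$. Let $R_c \subset \Sigma$ be the set of roots of $F(t \oplus c, X)$. The orbits of $G$ on $R_c$ are the sets of roots of the absolutely irreducible factors of $F(t \oplus c, X)$. Once these factors are made monic in $X$, they have coefficients in $K_0(t)$.

Discard the finitely many $a$ that are branch points of $\Sigma/K(t)$, or at which the leading coefficient or discriminant of some $F(t \oplus c, X)$ vanishes. For each remaining $a$, choose a $\Kbar$-valued place $P$ of $\Sigma$ that is the identity on $K_0$ and sends $t$ to $a$. Because $a$ is not a branch point, there is a unique homomorphism $\rho : \Gal(\Kbar/K_a) \to \Gamma$ such that
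\begin{equation} \label{rho}
\sigma(f(P)) = (\rho(\sigma)f)(P)
\end{equation}
for all $\sigma$ and all $f \in \Sigma$ with no pole over $a$. Since $\Gamma$ is finite, we may pass to an infinite set of $a$ for which the image of $\rho$ is one and the same subgroup $\Delta$.

Evaluation at $P$ maps $R_c$ bijectively onto the set of roots of $F(a \oplus c, X)$. This polynomial is reducible over $K_a$, so \eqref{rho} shows that $\Delta$ is intransitive on $R_c$. It also shows that $\rho(\sigma)$ and $\sigma$ agree on $K_0$. Because $F$ is irreducible over $K_a$, it follows that $\Delta$ permutes the $G$-orbits in $R_c$ transitively. If $\Delta \cap G$ were transitive on one of these orbits, then $\Delta$ would be transitive on $R_c$. Hence $\Delta \cap G$ is intransitive on the roots of $F_0(t \oplus c, X)$. Now $\Delta \cap G$ is the Galois group of $\Kbar\Sigma$ over $M = \Kbar\Sigma^\Delta$, and thus $F_0(t \oplus c, X)$ is reducible over $M$ for every $c \in J$.

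It remains to bound the gonality of $M$. Let $K_1 = \Sigma^\Delta \cap \Kbar$, and let $Z$ be the smooth projective geometrically irreducible curve over $K_1$ with function field $\Sigma^\Delta$. Its function field over $\Kbar$ is $M$. By \eqref{rho}, each of our infinitely many $a$ satisfies $K_1 \subseteq K_a$ and is the value of $t$ at a point of $Z(K_a)$. Theorem \ref{finiteness}(a) now shows that $M$ has gonality at most $2e$.

For the last assertion, let $Z^\circ$ be the complement in $Z$ of the poles of $t$. Its coordinate ring is the integral closure of $K_1[t]$ in $\Sigma^\Delta$. After multiplying by nonzero integers, we may choose generators of this ring that are integral over $\Z[t]$. In the resulting embedding of $Z^\circ$, the coordinates of a point with $t = a$ are integral over $\Z[a]$. Theorem \ref{finiteness}(b) therefore applies, with $S_1$ the set of places of $K_1$ lying over $S$.
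\end{proof}

\begin{proof}[Proof of the upper bounds]
Assume the hypotheses of Theorem \ref{boundeddegree}, and let $F_0$ and $M$ be as in Proposition \ref{curveprop}. If $L$ is generated over $\Kbar(t)$ by a root of $F_0$, then $\ell(L) = \ell(F)$. Theorem \ref{geometric}, applied to $F_0$ with $k = \Kbar$ and $\gamma = 2e$, gives \eqref{ratbound}. In the integral case we may take $\gamma = e$, which gives \eqref{intbound}. The bounds in Theorem \ref{main} are the case $e = 1$.

For Theorem \ref{multiplicative} we argue in the same way, using Theorem \ref{general} with $A = \Kbar^*$. The assumption on $J$ says precisely that $\nu$ is injective on $J$. The assumption on $t$ says that $L$ contains none of the fields $\Kbar(t^{1/m})$ with $m \geq 2$, and these are the only extensions other than $\Kbar(t)$ with leading branch point $-\infty$.
\end{proof}

\begin{remark}
Theorem \ref{finiteness} is ineffective. Thus when $\#J$ exceeds our bounds, the proof gives no bound on the heights of the finitely many exceptional $a$.
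\end{remark}

\section{Proofs of remaining results} \label{remaining}

\begin{proof}[Proof of Corollary \ref{runcor}]
The upper bounds follow from Theorem \ref{main} and \eqref{lengthbound}. In Section \ref{examples} we construct, for each $r \geq 1$, a polynomial of degree $2^r$ with infinitely many rational runs of length $3r$, and a polynomial of degree $2^{r+1}$ with infinitely many integral runs of length $2r$. Take $r = \lfloor \log_2 n \rfloor$ in the first case and $r = \lfloor \log_2 n \rfloor - 1$ in the second. For $n < 4$ the lower bound on $\rho_\Z(n)$ is trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{intervalcor}]
Suppose that $\{a+1, \ldots, a+N\}$ contains more than $2\ell(F)$ elements of $\Red(F)$ for infinitely many $a \in \Z$. Then some $J \subseteq \{1, \ldots, N\}$ with $\#J > 2\ell(F)$ satisfies $a + J \subseteq \Red(F)$ for infinitely many $a \in \Z$, contrary to Theorem \ref{main}(b). If $n$ is prime, then $\ell(F) \leq 1$ by \eqref{lengthbound}.
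\end{proof}

\begin{proof}[Proof of Corollary \ref{galoiscor}]
Let $F \in K[t,X]$ be the minimal polynomial of a generator, integral over $K[t]$, of the splitting field of $P$ over $K(t)$. A root of $F$ generates the splitting field of $P$ over $\Kbar(t)$, and so $\ell(F) = r$. For all but finitely many $b \in K$, each root of $F(b,X)$ generates the splitting field of $P(b,X)$, and $\Gal(P(b,X)/K)$ embeds in $\Gal(P/K(t))$. If in addition $b \not\in \Red(F)$, then both groups have order $\deg_X F$, and hence they are isomorphic. The corollary now follows from Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pencilcor}]
Write $f = f_1/f_2$ with $f_1, f_2 \in \C[X]$ relatively prime, and put $F = f_1(X) - tf_2(X)$. This is irreducible of degree $\deg f$ in $X$. Regard $M = \C(y)$ as an extension of $\C(t)$ by means of $t = g(y)$. Every component of the curve $f(x) - g(y) = c$ dominates the $y$-line, and so the curve is reducible if and only if $F(t+c,X)$ is reducible over $M$. By Theorem \ref{geometric} with $\gamma = 1$, this occurs for at most $2\Omega(\deg f)$ values of $c$. Exchanging $f$ and $g$ gives the other bound.
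\end{proof}

\section{Examples} \label{examples}

We now prove the assertions of sharpness in Theorems \ref{main} and \ref{boundeddegree}. Fix $r \geq 1$ and $s \geq 0$. For a positive integer $\kappa$, put
$$
F_\kappa(t,X) = \prod_{\epsilon \in \{\pm 1\}^r} \left( X - \sum_{i=0}^{r-1} \epsilon_i \sqrt{\kappa(t-i)} \right) \in \Z[t,X].
$$
The polynomials $t - i$ are multiplicatively independent modulo squares in $\overline{\Q}(t)$. Hence $F_\kappa$ is absolutely irreducible of degree $2^r$ in $X$, and any one of its roots generates a Galois extension of $\overline{\Q}(t)$ with group $(\Z/2\Z)^r$. In particular $\ell(F_\kappa) = r = \Omega(2^r)$. If $\kappa(b-i)$ is a square in a field $K'$ of characteristic zero for some $i \in \{0, \ldots, r-1\}$, then grouping the factors according to the value of $\epsilon_i$ shows that $F_\kappa(b,X)$ is reducible over $K'$. Taking $b = a + jr + i$, we obtain for each $j \in \Z$:
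\begin{equation} \label{block}
\begin{gathered}
\text{if $\kappa(a + jr)$ is a square in $K'$, then $F_\kappa(a+c,X)$ is reducible over $K'$} \\
\text{for all integers $c$ with $jr \leq c < (j+1)r$.}
\end{gathered}
\end{equation}

\smallskip

\noindent \textbf{Rational runs.}
Take $\kappa = 6r$. The point $(-3,9)$ on the elliptic curve $y^2 = x^3 - 36x$ has infinite order, since its double has the non-integral $x$-coordinate $25/4$. If $x$ is the $x$-coordinate of a nonzero even multiple of this point, then $x - 6$, $x$ and $x + 6$ are rational squares. Put $a = r(x-6)/6$. Then
$$
\kappa(a + jr) = r^2(x - 6 + 6j)
$$
is a rational square for $j = 0, 1, 2$. Let $K_a$ be obtained from $\Q$ by adjoining the square roots of $\kappa(a+jr)$ for $3 \leq j < s+3$, so that $[K_a : \Q] \leq 2^s$. By \eqref{block}, $F_\kappa(a+c,X)$ is reducible over $K_a$ for all integers $c$ with $0 \leq c < (s+3)r$. Thus \eqref{ratbound} is attained with $e = 2^s$, and the case $s = 0$ shows that Theorem \ref{main}(a) is sharp.

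\smallskip

\noindent \textbf{$S$-integral runs.}
Take $\kappa = r$, and for $m \geq 1$ put $a = r\left((2^m - 2^{-m})/2\right)^2 \in \Z[1/2]$. Then $\kappa a$ is a rational square, and so is $\kappa(a+r) = r^2\left((2^m + 2^{-m})/2\right)^2$. Adjoining the square roots of $\kappa(a+jr)$ for $2 \leq j < s+2$ and applying \eqref{block}, we find that \eqref{intbound} is attained with $e = 2^s$. For $s = 0$ this gives infinitely many runs of length $2\Omega(n)$ in degree $n = 2^r$.

\smallskip

\noindent \textbf{Runs in $\Z$.}
Consider
$$
F^*(t,X) = F_r(t, X - \sqrt{2}) \, F_r(t, X + \sqrt{2}) \in \Z[t,X].
$$
The two factors are distinct, absolutely irreducible and conjugate over $\Q$. Hence $F^*$ is irreducible over $\Q$ of degree $2^{r+1}$ in $X$, and $\ell(F^*) = r$. Let $(x,y)$ be one of the infinitely many integer solutions of $x^2 + 1 = 2y^2$, and put $a = rx^2$. Then $ra = (rx)^2$ and $r(a+r) = 2(ry)^2$ are both squares in $\Q(\sqrt{2})$. By \eqref{block}, for each integer $c$ with $0 \leq c < 2r$ the polynomial $F_r(a+c, X - \sqrt{2})$ is reducible over $\Q(\sqrt{2})$. Taking norms shows that $F^*(a+c,X)$ is reducible over $\Q$. Thus $\Red(F^*)$ contains infinitely many runs of $2\ell(F^*)$ consecutive integers, which completes the proof of Theorem \ref{main}.

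\smallskip

Finally, $\Omega(n)$ is the correct order of magnitude in each individual degree $n \geq 2$. Write $n = p_0 \cdots p_{r-1}$ with the $p_i$ prime, and let $F$ be the minimal polynomial over $\Q(t)$ of $\sum_i (t-i)^{1/p_i}$. It is absolutely irreducible of degree $n$, and its roots are obtained by choosing the $r$ radicals independently. Let $a$ be the $n$th power of an integer and let $0 \leq i < r$. At $t = a + i$ the $i$th radical has a rational value, and the roots in which it takes this value give a factor of $F(a+i,X)$ over $\Q$ of degree $n/p_i$. Hence $\Red(F)$ contains infinitely many runs of $\Omega(n)$ consecutive integers.

\end{document}
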